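\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ICF}{\mathcal{I}_{\mathrm{CF}}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Const}{Const}
\DeclareMathOperator{\cf}{cf}

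\begin{document}
\title{A marked integral-series identity of multiple zeta values\\
and motivic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaneko and Yamamoto evaluated a family of convergent integrals as nested
series, and conjectured that the resulting identities span all linear
relations of multiple zeta values. We show that each of their integrals has a
family of series expansions, indexed by the subsets of a finite set, whose two
extreme members are the two sides of their identity. Over $\Z$, and with no
product formula assumed, the relations so obtained span exactly the module of
confluence relations. By a recent theorem of Hirose, they therefore span all
linear relations of motivic multiple zeta values, even over $\Z_{(2)}$.
\end{abstract}

\section{Introduction}
For positive integers $k_1,\ldots,k_r$ with $k_r\ge2$, the multiple zeta value
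(MZV) is the real number
\[\zeta(k_1,\ldots,k_r)=\sum_{0<m_1<\cdots<m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}.\]
A central problem about these numbers is to account for all their linear
relations by an explicit and elementary family. Kaneko and Yamamoto
\cite[Theorem 4.1]{KY} proposed the \emph{integral-series identity}
\begin{equation}\label{eq:KY}
\zeta\bigl(\mu(\bk,\bl)\bigr)=\sum_{0<m_1<\cdots<m_r=n_s\ge\cdots\ge n_1>0}
\frac1{m_1^{k_1}\cdots m_r^{k_r}n_1^{l_1}\cdots n_s^{l_s}}.
\end{equation}
Here $\bk=(k_1,\ldots,k_r)$ and $\bl=(l_1,\ldots,l_s)$ are non-empty sequences of
positive integers, and on the left is a convergent integral attached to a
zigzag-shaped poset. The case $\bk=(1)$ is Yamamoto's formula for multiple
zeta-star values \cite{Y}. They conjectured that \eqref{eq:KY} spans all linear
relations \cite[Conjecture 4.3]{KY}, and proved that, combined with one product
formula, it is equivalent to the extended double shuffle relations.

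The identity has since been extended to Schur multiple zeta values
\cite{NPY,HMO} and to alternating sums \cite{XZ}, but we know of no published
proof that it, or one of these extensions, gives all relations even among
motivic MZVs. Such a theorem is available for a different family.
After the proof of the Deligne--Drinfeld conjecture by OpenAI \cite{O} (see
also \cite{W}), Hirose \cite{Hi} showed that the confluence relations of Hirose
and Sato \cite{HS} reduce every MZV to Hoffman's elements, with odd denominators.
Confluence relations come from regularized limits of iterated integrals with a
moving pole, whose expansions have MZVs as coefficients.

In this paper we keep the integrals in \eqref{eq:KY} and enlarge the supply of
series. For every subset $S\subset\{1,\ldots,s-1\}$ we define an integral
combination of indices $\mu_S(\bk,\bl)$, which encodes a power series with
rational coefficients. The empty set gives the right-hand side of
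\eqref{eq:KY}, and the full set gives $\mu(\bk,\bl)$. Our results are as follows.
\begin{itemize}
\item All the $2^{s-1}$ elements $\mu_S(\bk,\bl)$ have the same value
(Theorem \ref{thm:identity}).
\item The $\Z$-linear span of these relations is an ideal for the shuffle
product, is generated as an ideal by the relations with $\bk=(1)$, and is equal
to the module of confluence relations (Theorem \ref{thm:span}).
\item Consequently, they span all linear relations of motivic MZVs, over $\Q$
and over the ring $\Z_{(2)}$ of fractions with odd denominator
(Theorem \ref{thm:complete}).
\end{itemize}
Thus the motivic form of the Kaneko--Yamamoto conjecture holds for the enlarged
identity. Neither a product formula nor the duality has to be added.
The third result is deduced from the second by the theorems of Hirose and Brown;
our own contribution is the first two. We do not prove that the identities with
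$S=\varnothing$ suffice.

Notation is fixed in \S\ref{sec:notation}. In \S\ref{sec:poset} we study posets
with marked vertices and recall the confluence relations. The main theorems are
stated in \S\ref{sec:main}, where all but Theorem \ref{thm:span} are also proved.
That theorem occupies \S\ref{sec:proof}, and \S\ref{sec:other} draws consequences
for other families of relations.

\section{Notation and algebraic setup}\label{sec:notation}
We follow \cite{KY}, except that coefficients are integers. Put
\[\frH=\Z\langle e_0,e_1\rangle\ \supset\ \frH^1=\Z+e_1\frH\ \supset\
\frH^0=\Z+e_1\frH e_0.\]
An \emph{index} $(k_1,\ldots,k_r)$ is identified with the word
$e_{k_1}\cdots e_{k_r}$, where $e_k=e_1e_0^{k-1}$. It is \emph{admissible} if it
lies in $\frH^0$, and is a \emph{Hoffman index} if all $k_i\in\{2,3\}$.
All three modules are rings under the shuffle product $\sh$. We write
$\reg\colon\frH\to\frH^0$ for the shuffle homomorphism which is the identity on
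$\frH^0$ and kills $e_0$ and $e_1$; it is well known to be defined over $\Z$.
The expansion of the series in \eqref{eq:KY} into MZVs, by ordering the summation
variables, is denoted by $\bk\circledast\bl^\star\in\frH^0$.

For $0<z<1$, the multiple polylogarithms
\[\Li(\bk;z)=\sum_{0<m_1<\cdots<m_r}\frac{z^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}\]
are linearly independent functions, and we extend $\Li$ linearly to $\frH^1$.
As $z\to1$,
\begin{equation}\label{eq:asymp}
\Li(w;z)=\zeta_{\sh}\bigl(w;-\log(1-z)\bigr)+o(1),
\end{equation}
where $\zeta_{\sh}(w;T)\in\R[T]$ is the shuffle regularization \cite{IKZ}.
Its constant term is $\zeta(\reg w)$.

We also need a third letter. Let $\frA=\Z\langle e_0,e_1,e_z\rangle$, and let
$\frA^0$ be spanned by the words which neither begin with $e_0$ nor end with
$e_1$. For such words put
\[L_z(e_{a_1}\cdots e_{a_n})=\int_{0<t_1<\cdots<t_n<1}\prod_{i=1}^n\omega_{a_i}(t_i),\]
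where
\[\omega_0=\frac{dt}t,\qquad\omega_1=\frac{dt}{1-t},\qquad\omega_z=\frac{z\,dt}{1-zt}.\]
The substitutions $e_z\mapsto e_1$ and $e_z\mapsto0$ define maps $\frA\to\frH$,
denoted by $w\mapsto\overline w$ and $\Const$ respectively.

Signs are simpler in the letters $f_0=e_0$, $f_1=-e_1$, $f_z=-e_z$, and we
abbreviate $f_{a_1}\cdots f_{a_n}$ to $[a_1\cdots a_n]$. For distinct
$\alpha,\beta\in\{0,1,z\}$, define the operator of \cite{HS} on $\frA$ by
\begin{equation}\label{eq:partial}
\partial_{\alpha,\beta}[a_1\cdots a_n]=\sum_{i=1}^n(\chi_i-\chi_{i-1})\,
[a_1\cdots a_{i-1}a_{i+1}\cdots a_n],
\end{equation}
where $a_0=0$, $a_{n+1}=1$, and $\chi_i$ is $1$ if $\{a_i,a_{i+1}\}=\{\alpha,\beta\}$
and $0$ otherwise. We put
\[D_0=\partial_{z,0},\qquad D_1=\partial_{z,1},\qquad
\partial_0=-D_0-D_1,\qquad\partial_1=D_1.\]
These operators preserve $\frA^0$. On $\frA^0$ we have $\partial_0=\partial_{1,0}$,
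since the coefficients of $\partial_{1,0}+D_0+D_1$ cancel over each maximal run
of equal letters. The differential equation of iterated integrals (see \cite{HS}) reads
\begin{equation}\label{eq:ODE}
\frac d{dz}L_z(w)=\frac{L_z(\partial_0w)}z+\frac{L_z(\partial_1w)}{z-1}
\qquad(w\in\frA^0).
\end{equation}
Accordingly, define
\begin{equation}\label{eq:phi}
\varphi(w)=\sum_{m\ge0}\ \sum_{b_1,\ldots,b_m\in\{0,1\}}
\Const(\partial_{b_1}\cdots\partial_{b_m}w)\otimes[b_1\cdots b_m]\qquad(w\in\frA).
\end{equation}
If a word has just one letter $z$, then $D_0+D_1$ deletes it with coefficient
$1-1$. Hence $\Const\circ\,\partial_0=0$, and $\varphi(w)\in\frH\otimes\frH^1$.
Let $1\otimes\sigma(w)$ be the part of $\varphi(w)$ whose first factor is the empty
word. In other words, $\sigma\colon\frA\to\frH^1$ is given by $\sigma(1)=1$ and
\begin{equation}\label{eq:sigma}
\sigma(w)=\sigma(\partial_0w)f_0+\sigma(\partial_1w)f_1
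\end{equation}
for non-empty words $w$. If $w\in\frA^0$ does not involve $e_1$, then $\partial_0$ and
$\partial_1$ merely remove a final $f_0$ and $f_z$ respectively, so that
\begin{equation}\label{eq:chain}
\varphi(w)=1\otimes\overline w.
\end{equation}

\section{Marked posets and the confluence relations}\label{sec:poset}
\subsection{Zigzags}
A \emph{3-poset} is a finite poset with vertices labeled by $0$, $1$ or $z$.
Vertices labeled $z$ are called \emph{marked}. As for the 2-posets of \cite{Y,KY},
let $W(X)\in\frA$ be the sum of the words $e_{a_1}\cdots e_{a_n}$ read upwards along
all linear extensions of $X$. Disjoint unions go to shuffle products. If $p$ and
$q$ are incomparable, then
\begin{equation}\label{eq:split}
W(X)=W(X\text{ with }p<q)+W(X\text{ with }p>q).
\end{equation}
When $W(X)\in\frA^0$, the value $L_z(W(X))$ is the integral of the product of the
forms attached to the vertices, over the region of $(0,1)^X$ defined by the order.

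\begin{lem}\label{lem:contract}
Let $X$ be a 3-poset and $c\in\{0,1\}$. Then
\[D_cW(X)=\sum_{p<q}\bigl(W(X_{pq}^q)-W(X_{pq}^p)\bigr)-(-1)^c\sum_pW(X\setminus\{p\}).\]
The first sum runs over the edges of the Hasse diagram whose two labels are $z$ and
$c$, and $X_{pq}^q$ (resp.\ $X_{pq}^p$) is obtained by contracting the edge and
keeping the label of $q$ (resp.\ $p$). The second sum runs over the marked vertices
which are minimal if $c=0$, and maximal if $c=1$.
\end{lem}
\begin{proof}
Group the terms of \eqref{eq:partial} according to $\chi_i$. The terms with $\chi_0$
and $\chi_n$ give the second sum. Each other $\chi_i$ replaces two adjacent letters
$ab$ with $\{a,b\}=\{z,c\}$ by $b-a$. If the corresponding vertices are
incomparable, this cancels against the linear extension in which they are
interchanged. Otherwise they form an edge, and the linear extensions in which they
are adjacent are those of the contracted poset. This proves the formula when the
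words in $W$ are written in the letters $f_a$.
\end{proof}

In this lemma and in the proof of Proposition \ref{prop:zigzag}, $W$ is to be read
in the letters $f_a$. This changes each $W(X)$ only by an overall sign, which does
not affect the conclusions we draw.
Applied to a disjoint union of two chains, the lemma shows that $D_0$ and $D_1$ are
derivations for $\sh$. It follows from \eqref{eq:phi} that $\varphi$ is a shuffle
homomorphism.

\begin{defn}
Consider a sequence of labeled vertices $v_1,\ldots,v_n$, and give each $v_i$ one of
three types: \emph{up} (impose $v_{i-1}<v_i$), \emph{down} (impose $v_{i-1}>v_i$) or
\emph{free} (impose nothing). The vertex $v_1$ is always free. The resulting 3-poset
is a \emph{zigzag} if every vertex labeled $0$ is up and every vertex labeled $1$ is down.
\end{defn}

A zigzag has no minimal vertex labeled $0$ and no maximal vertex labeled $1$, so
$W(X)\in\frA^0$. The next proposition says that no MZV occurs in the Taylor
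expansion of its integral.

\begin{prop}\label{prop:zigzag}
If $X$ is a zigzag and $w=W(X)$, then
\[\varphi(w)=1\otimes\sigma(w)\qquad\text{and}\qquad L_z(w)=\Li\bigl(\sigma(w);z\bigr).\]
\end{prop}
\begin{proof}
We first show that the span of the $W(X)$, for zigzags $X$, is stable under $D_c$.
Contracting the edge between $v_i$ and $v_{i+1}$ produces a vertex of the type of
$v_i$. The result is a zigzag if this vertex gets the label of $v_i$ or the label
$z$. Deleting $v_i$ makes $v_{i+1}$ free, and the result is a zigzag if $v_{i+1}$ is
marked or $i=n$. Moreover, a minimal $v_i$ is not followed by the label $1$, nor a
maximal $v_i$ by the label $0$.

So the only terms of Lemma \ref{lem:contract} left to consider come from a marked
$v_i$ followed by a vertex labeled $c$. Replace these two by a single vertex labeled
$c$, and call the result $Y_\tau$ if this vertex has type $\tau$. Let $\tau_c$ be the
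type required of the label $c$, and $\tau$ the type of $v_i$. Up to the sign
$(-1)^c$, the terms in question add up to $W(Y_\tau)$ if $\tau=\tau_c$, and to
$W(Y_\tau)-W(Y_{\mathrm{free}})$ otherwise. This difference is $0$ if $\tau$ is free,
and is $-W(Y_{\tau_c})$ by \eqref{eq:split} if $\tau$ is opposite to $\tau_c$. Since
$Y_{\tau_c}$ is a zigzag, the span is stable.

The first vertex of a non-empty zigzag is marked. Hence $\Const W(X)=0$, and
$L_z(W(X))\to0$ as $z\to0$. The first assertion now follows from \eqref{eq:phi}, and
the second from \eqref{eq:ODE} and \eqref{eq:sigma} by induction on $n$.
\end{proof}

\subsection{The confluence relations}
Define shuffle homomorphisms $\psi,\lambda\colon\frA\to\frH^0$ by
\begin{align}
\psi(w)&=\sum\reg(w')\sh\reg(w''),\qquad\text{where }\varphi(w)=\sum w'\otimes w'',
\label{eq:psi}\\
\lambda(w)&=\sum_{\substack{w=uv\\ v\text{ has no }e_0}}\reg(\overline u)\sh\psi(v).
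\label{eq:lambda}
\end{align}
(The second is a convolution of two shuffle homomorphisms.) Note that
$\lambda(w)=\overline w$ if $w\in\frA^0$ ends with $e_0$. We put
\[\cf=\lambda-\psi,\qquad\ICF=\cf(\frA^0)\subset\frH^0.\]

This is the module of \emph{confluence relations} of \cite{HS}; see also
\cite[\S2]{Hi}. To compare, the letters $e_a$ of those papers are our $f_a$, their
pole $z$ is our $1/z$, and their $\varphi_\otimes$ is our $\varphi$ on $\frA^0$, with
$f_z$ written for $f_1$ in the second factor. Their shuffle homomorphism $\lambda$ is
$w\mapsto\overline w$ on words ending with $e_0$. On words without $e_0$, it rewrites
$L_z(w)$ as a combination of multiple polylogarithms, necessarily
$\Li(\sigma(w);z)$, and then applies $\reg$. These two kinds of words generate
$\frA^0$, so their $\lambda$ is the restriction of ours.

Let $\zeta^{\mathfrak m}$ be the map sending an admissible index to its motivic MZV.
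We shall use the following results.

\begin{thm}[{Hirose \cite[Theorem 4 and \S1.2]{Hi}}]\label{thm:Hirose}
The map $\zeta^{\mathfrak m}$ vanishes on $\ICF$, and the Hoffman indices span
$(\frH^0/\ICF)\otimes\Z_{(2)}$ over $\Z_{(2)}$.
\end{thm}

\begin{thm}[{Brown \cite[Theorem 1.1]{B}}]\label{thm:Brown}
The motivic MZVs of Hoffman indices are linearly independent over $\Q$.
\end{thm}

\section{Main theorems}\label{sec:main}
Let $\bk=(k_1,\ldots,k_r)$ and $\bl=(l_1,\ldots,l_s)$ be non-empty indices, and let
$S\subset\{1,\ldots,s-1\}$. Put $a_j=z$ for $j\in S$ and $a_j=1$ otherwise. We denote by
$X_S(\bk,\bl)$ the zigzag with the sequence of labels
\[z\,0^{k_1-1}\cdots z\,0^{k_r-1}\ 0^{l_s}\ a_{s-1}0^{l_{s-1}-1}\cdots a_10^{l_1-1},\]
in which the first vertex is free, the vertices $a_j$ are down, and all others are
up. Exponents indicate repetition. On replacing every $z$ by $1$ we get the 2-poset of
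Kaneko and Yamamoto. Thus
\[\mu(\bk,\bl)=\overline{W(X_S(\bk,\bl))}\in\frH^0\]
for every $S$. We define
\[\mu_S(\bk,\bl)=\sigma\bigl(W(X_S(\bk,\bl))\bigr)\in\frH^1.\]
To describe the corresponding series, put
\[\kappa_1(n,n')=\begin{cases}1&(n\le n'),\\0&(n>n'),\end{cases}\qquad
\kappa_z(n,n')=\begin{cases}z^n&(n\le n'),\\z^n-z^{n-n'}&(n>n').\end{cases}\]

\begin{thm}\label{thm:identity}
For $0<z<1$ we have
\begin{equation}\label{eq:series}
\Li\bigl(\mu_S(\bk,\bl);z\bigr)=
\sum_{\substack{0<m_1<\cdots<m_r=n_s\\ n_1,\ldots,n_{s-1}>0}}
\frac{z^{m_r}\prod_{j=1}^{s-1}\kappa_{a_j}(n_j,n_{j+1})}
{m_1^{k_1}\cdots m_r^{k_r}n_1^{l_1}\cdots n_s^{l_s}},
\end{equation}
and this tends to $\zeta(\mu(\bk,\bl))$ as $z\to1$. The polynomial
$\zeta_{\sh}(\mu_S(\bk,\bl);T)$ is constant, and
\begin{equation}\label{eq:marked}
\zeta\bigl(\mu(\bk,\bl)\bigr)=\zeta\bigl(\reg\mu_S(\bk,\bl)\bigr).
\end{equation}
Moreover, $\mu_\varnothing(\bk,\bl)=\bk\circledast\bl^\star$ and
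$\mu_{\{1,\ldots,s-1\}}(\bk,\bl)=\mu(\bk,\bl)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:zigzag}, the left-hand side of \eqref{eq:series} is the
integral attached to $X_S(\bk,\bl)$. We integrate over the vertices in their order in the
sequence, as in \cite{Y,KY}. The vertices coming from $\bk$ give $\Li(\bk;zt)$. At each
later vertex, a term $t^{n-1}dt$ integrates to $t^n/n$ if the next vertex is up, to
$(1-t^n)/n$ if it is down, and to $1/n$ if there is none. Since
\[(1-t^{n'})\,\omega_a(t)=\sum_{n>0}\kappa_a(n,n')\,t^{n-1}dt\qquad(a=1,z),\]
we obtain \eqref{eq:series}. All series converge absolutely, because of the factor
$z^{m_r}$ and the estimate
$\sum_n|\kappa_a(n,n')|(1+\log n)^p/n=O((1+\log n')^{p+1})$ for fixed $z$ and $p\ge0$.

As $z\to1$, the integral tends to $\zeta(\mu(\bk,\bl))$ by monotone convergence. With
\eqref{eq:asymp}, this proves the constancy and \eqref{eq:marked}. For $S=\varnothing$
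the series is $\Li(\bk\circledast\bl^\star;z)$, which identifies $\mu_\varnothing$. For
the full set, use \eqref{eq:chain}.
\end{proof}

We call \eqref{eq:marked} the \emph{marked integral-series identity}. If no edge of
$X_S(\bk,\bl)$ joins the labels $z$ and $1$, for instance if $l_2,\ldots,l_{s-1}\ge2$,
then $D_1$ kills $W(X_S(\bk,\bl))$ by Lemma \ref{lem:contract}. In that case
$\mu_S(\bk,\bl)$ already lies in $\frH^0$, and $\reg$ can be omitted.

\begin{ex}
Take $\bk=(1)$ and $\bl=(1,1,1)$, so that $\mu(\bk,\bl)=3\,(1,1,2)$. The recursion
\eqref{eq:sigma} gives
\begin{align*}
\mu_\varnothing&=(1,1,2)+(2,2)+(1,3)+(4),\\
\mu_{\{1\}}&=(1,1,2)+(2,2)-2\,(1,3)-(1,2,1)+(3,1),\\
\mu_{\{2\}}&=3\,(1,1,2)+(2,2)+4\,(1,3)+(1,2,1)-(3,1).
\end{align*}
Since $\reg(1,2,1)=-3\,(1,1,2)$ and $\reg(3,1)=-2\,(1,3)-(2,2)$, the three identities are
\begin{gather*}
2\zeta(1,1,2)=\zeta(2,2)+\zeta(1,3)+\zeta(4),\\
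\zeta(1,1,2)=4\zeta(1,3),\qquad3\zeta(1,1,2)=6\zeta(1,3)+2\zeta(2,2).
\end{gather*}
The first is \eqref{eq:KY}. Together they give all relations of weight $4$ from a
single integral.
\end{ex}

Let $\cJ\subset\frH^0$ be the $\Z$-linear span of all the elements
\[\rho_S(\bk,\bl)=\mu(\bk,\bl)-\reg\mu_S(\bk,\bl),\]
and let $\cJ_0$ be the ideal of the shuffle ring $\frH^0$ generated by those with
$\bk=(1)$. The following is our second main theorem.

\begin{thm}\label{thm:span}
We have $\cJ=\cJ_0=\ICF$.
\end{thm}

The proof is given in the next section. The essential point is that $\ICF$ includes
relations coming from integrals which diverge at $z=1$, and these have to be recovered
from our convergent ones without introducing denominators.

\begin{thm}\label{thm:complete}
The $\Z_{(2)}$-module $(\frH^0/\cJ)\otimes\Z_{(2)}$ is free, with the Hoffman indices as a
basis. For $A=\Z_{(2)}$ or $\Q$, every $A$-linear relation of motivic MZVs is an
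$A$-linear combination of the $\rho_S(\bk,\bl)$.
\end{thm}
\begin{proof}
By Theorems \ref{thm:span} and \ref{thm:Hirose}, the map $\zeta^{\mathfrak m}$ factors
through $(\frH^0/\cJ)\otimes A$, and the Hoffman indices span this module. Their images are
linearly independent by Theorem \ref{thm:Brown}. So they form a basis, and the induced map
is injective.
\end{proof}

\begin{rem}
It follows that \eqref{eq:marked} spans all $\Q$-linear relations of the real numbers
$\zeta(\bk)$ if and only if the period map $\zeta^{\mathfrak m}(\bk)\mapsto\zeta(\bk)$ is
injective. This transcendence conjecture is of course untouched here. Our argument also
uses non-empty sets $S$ in an essential way, so it does not settle the motivic form of the
conjecture of \cite{KY} for \eqref{eq:KY} alone.
\end{rem}

\section{Proof of Theorem \ref{thm:span}}\label{sec:proof}
In this section a string of the symbols $0,1,z$ stands for the corresponding word in
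$f_0,f_1,f_z$, without brackets. We write $|w|$ for the length of $w$, $\rev w$ for its
reversal, and $\frA_n$ for the span of the words of length $n$.

\subsection{Algebraic preliminaries}
Call a linear map $P$ from $\frA_n$ to an abelian group \emph{primitive} if it kills
$u\sh v$ for all non-empty words $u,v$. If the Hasse diagram of $X$ is a path, then by
\eqref{eq:split} reversing one edge changes the sign of $P(W(X))$. In particular, for a
letter $a$,
\begin{equation}\label{eq:flip}
P(uav)=(-1)^{|u|}P\bigl(a(\rev u\sh v)\bigr),\qquad P(w)=(-1)^{n-1}P(\rev w).
\end{equation}

\begin{lem}\label{lem:omit}
If one of the letters $0,1,z$ does not occur in a word $w$, then $\cf(w)=0$.
\end{lem}
\begin{proof}
If $0$ does not occur, only the term with $u$ empty survives in \eqref{eq:lambda}. If $z$
does not occur, then $\varphi(w)=w\otimes1$, and $\psi(w)=\lambda(w)=\reg w$. Suppose that
$1$ does not occur. By \eqref{eq:chain}, $\psi(w)=\reg\overline w$ when $w$ begins with $z$.
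Both sides are shuffle homomorphisms killing $f_0$, so this holds for all such $w$. In
particular $\psi(z^j)=0$ for $j>0$, whence $\lambda(w)=\reg\overline w$ too.
\end{proof}

Let $\delta$ be the derivation for concatenation which doubles each letter,
$\delta(f_a)=f_af_a$, and put
\[H(w)=\delta w+0w+w1.\]
For admissible $w$, the element $\reg H(w)$ is Hoffman's relation \cite{Ho}. The transpose of
$\delta$ is the reduced coaction of \cite{ANR,HR}, and the first assertion of the next lemma
is akin to the differential formulas of \cite{HS2}.

\begin{lem}\label{lem:commute}
The operators $D_0$ and $D_1$ commute with $H$. They also commute with the operator which
removes an initial $0$ (and kills other words), and with the one which removes a final $1$
(and kills other words).
\end{lem}
\begin{proof}
Write the end points $a_0=0$ and $a_{n+1}=1$ around the word. Then $H$ becomes $\delta$, and
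$D_c$ replaces an adjacent pair $ab$ with $\{a,b\}=\{z,c\}$ by $b-a$, omitting a term which
would delete an end point. Doubling a letter outside the pair commutes with this
replacement. Doubling $a$ or $b$ gives $aab+abb$, which is replaced by
\[a(b-a)+(b-a)b=\delta(b-a).\]
If $a$ is the left end point we get $a(b-a)-ab=\delta(-a)$ instead, and if $b$ is the right
end point we get $ab+(b-a)b=\delta(b)$. Hence $D_cH=HD_c$.

A letter between two zeros is deleted with coefficient $0$, so $D_c$ does not create an
initial $0$. In $D_c(0v)$, the letters of $v$ are deleted with the same coefficients as in
$D_cv$, and the initial $0$ is deleted only if $v$ begins with $z$. This proves the second
assertion, and the third is symmetric.
\end{proof}

\begin{prop}\label{prop:H}
Let $I$ be an ideal of the shuffle ring $\frH^0$, and let $n\ge3$. Suppose that $\cf(w)\in I$
for all words of length less than $n$, and let $P\colon\frA_n\to R=\frH^0/I$ be induced by
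$\cf$. Then $P$ is primitive. Moreover, for words $w$ of length $n-1$ containing both $z$ and
$0$, the value $P(Hw)$ depends only on $\overline w$.
\end{prop}
\begin{proof}
The first assertion holds because $\lambda$ and $\psi$ are shuffle homomorphisms which agree
modulo $I$ in length less than $n$.

Identify a linear map $g\colon\frA\to R$ with the series
$\sum g(a_1\cdots a_m)\,x_{a_1}\cdots x_{a_m}$ in non-commuting variables $x_0,x_1,x_z$. For an
operator $E$ on $\frA$, write $E^*g=g\circ E$. Let $\Phi=\Phi(x_0,x_1)$, $\Psi$ and $\Lambda$ be
the series of $\reg\circ\Const$, $\psi$ and $\lambda$. Put $y=x_1+x_z$ and $K=\Psi|_{x_0=0}$. The
definitions \eqref{eq:psi} and \eqref{eq:lambda} say that
\[\Psi=\cT\Phi,\qquad\Lambda=\Phi(x_0,y)K,\]
where
\[\cT=\sum_{m\ge0}\ \sum_{b_1,\ldots,b_m\in\{0,1\}}
\reg(b_1\cdots b_m)\,(\partial_{b_1}\cdots\partial_{b_m})^*.\]
The operator $\cT$ is $R$-linear, and $\cT-\mathrm{id}$ raises the degree in the variables. By
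Lemma \ref{lem:commute}, $\cT$ commutes with $H^*$, with left multiplication by $x_0$, and with
right multiplication by $x_1$.

We have $\Phi(x_0,0)=\Phi(0,x_1)=1$, and $H^*\Phi$ has no constant term. Put
\begin{gather*}
g_0(x_0)=(H^*\Phi)(x_0,0),\qquad g_1(x_1)=(H^*\Phi)(0,x_1),\\
U(x_0,x_1)=H^*\Phi-g_0(x_0)\Phi-\Phi g_1(x_1).
\end{gather*}
Then $U$ vanishes at $x_0=0$ and at $x_1=0$. So does $\cT U$, since the $\partial_b$ only delete
letters. The commutation rules give
\begin{equation}\label{eq:HPsi}
H^*\Psi=g_0(x_0)\Psi+\Psi g_1(x_1)+\cT U.
\end{equation}

Next let $G=\Phi(x_0,y)$. We claim that $H^*(GK)=(H^*G)K+G\,H^*K$. To evaluate $GK$ on $Hw$, cut
each word of $Hw$ in two. Recall that $K$ has constant term $1$ and vanishes on words containing
$0$. A cut between the two copies of a doubled letter $a$ contributes
$G(ua)K(av')=G(u1)K(av')$, where $w=uav'$. Together with the cut at the end of $w1$, these cuts
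give $\sum_{w=uv}G(u1)K(v)$. The remaining cuts give
\[\sum_{w=uv}\bigl(G(\delta u+0u)K(v)+G(u)K(\delta v+v1)\bigr),\]
and the claim follows. Since $\overline{Hw}=H\overline w$, we also have
$H^*G=(H^*\Phi)(x_0,y)$. Therefore
\begin{equation}\label{eq:HLambda}
H^*\Lambda=g_0(x_0)\Lambda+\Lambda g_1(x_1)+U(x_0,y)K+\Phi(x_0,y)V,
\end{equation}
where $V=H^*K+g_1(y)K-Kg_1(x_1)$ does not involve $x_0$.

By assumption, $\Lambda-\Psi$ has no terms of degree less than $n$. Subtracting \eqref{eq:HPsi}
from \eqref{eq:HLambda}, we see that
\[U(x_0,y)K+\Phi(x_0,y)V-\cT U\]
has no terms of degree less than $n-1$, and that its part of degree $n-1$ is $P\circ H$. Setting
$x_0=0$ shows that $V$ has no terms of degree less than $n-1$. Setting $x_1=0$ then shows the same
for $U$. Hence $P\circ H$ is the part of degree $n-1$ of
\[U(x_0,x_1+x_z)+V(x_1,x_z)-U(x_0,x_1).\]
On a word $w$ containing both $z$ and $0$ only the first term contributes, and its coefficient
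depends only on $\overline w$.
\end{proof}

\subsection{A vanishing lemma}
The next lemma is what takes us from convergent integrals to arbitrary ones. It allows torsion in
the target group.

\begin{lem}\label{lem:vanish}
Let $n\ge3$, and let $P$ be a primitive map from $\frA_n$ to an abelian group. Assume that
\begin{enumerate}
\item[\rm(a)] $P$ vanishes on the words in which one of the three letters does not occur;
\item[\rm(b)] $P$ vanishes on the words beginning with $z0$, and on $z10^{n-2}$;
\item[\rm(c)] there is a function $h$ such that $P(Hw)=h(\overline w)$ for all words $w$ of length
$n-1$ containing both $z$ and $0$.
\end{enumerate}
Then $P=0$.
\end{lem}
\begin{proof}
\emph{Step 1.} We show that, for all $i\ge1$ and all words $v$ of the appropriate lengths,
\begin{equation}\label{eq:step1}
P(z^i0v)=0,\qquad h(1^i0\overline v)=0.
\end{equation}
Suppose that $P$ vanishes on the words beginning with $z^j0$ for $1\le j\le i$, as it does for
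$i=1$. Let $w=z^i0v$ have length $n-1$. Then $P(w1)=0$, and \eqref{eq:flip} gives
$P(0w)=-P(z(0\sh z^{i-1}0v))=0$. Thus (c) reads
\[i\,P(z^{i+1}0v)=h(1^i0\overline v).\]
Replacing every $1$ in $v$ by $z$ leaves the right-hand side unchanged, and makes the left-hand side
zero by (a). So both sides vanish for every $v$. On the other hand,
\[0=P(z\sh w)=(i+1)P(z^{i+1}0v).\]
Hence $P(z^{i+1}0v)=0$, and \eqref{eq:step1} follows by induction.

\emph{Step 2.} Suppose that $P\ne0$. By (a) and reversal, $P$ is non-zero on some word $v0u$ in which
$u$ contains $z$. Let $m$ be the least possible length of such a $u$. For each word $v$ of length
$n-m-1$, define $t_v$ on $\frA_m$ by $t_v(u)=P(v0u)$ if the word $u$ contains $z$, and $t_v(u)=0$
otherwise. Some $t_v$ is non-zero.

Each $t_v$ is primitive. Indeed, let $u_1$ contain $z$ and let $u_2$ be non-empty. In
$(v0u_1)\sh u_2$, the terms in which a letter of $u_2$ precedes the displayed $0$ are killed by $P$,
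by the minimality of $m$. Hence $t_v(u_1\sh u_2)=0$.

Again by minimality, $t_v$ vanishes on the words in which a $0$ stands somewhere before a $z$. By
reversal, it vanishes on all words containing $0$. Also $t_v(z^m)=0$, by \eqref{eq:step1} and
reversal. Thus $m\ge2$, and by \eqref{eq:flip} the map $t_v$ is determined by the values $t_v(u1)$,
where $u$ is a word of length $m-1$ in $z$ and $1$ which contains $z$.

For such $u$, apply (c) to $w=v0u$. By minimality, all that remains is
\[t_v(\delta u)+t_v(u1)=h(\overline v01^{m-1}).\]
Now apply (c) to $\rev w$. The value of $h$ is zero by \eqref{eq:step1}, so after reversal we get
$P(\delta w+w0+1w)=0$. Here $P(1w)=0$ by minimality, and $P(w0)=t_v(u0)=0$. Consequently
\begin{equation}\label{eq:step2}
t_v(\delta u)=0,\qquad t_v(u1)=c_v:=h(\overline v01^{m-1}).
\end{equation}

\emph{Step 3.} We show that every $c_v$ is zero, which gives the desired contradiction. Let $m\ge3$.
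Taking $u=z^{m-2}1$ in \eqref{eq:step2}, we find
\[0=(m-2)\,t_v(z^{m-1}1)+t_v(z^{m-2}11)=(m-1)c_v.\]
Then \eqref{eq:flip} gives
\[c_v=t_v(1z1^{m-2})=-(m-1)\,t_v(z1^{m-1})=-(m-1)c_v=0.\]
Let $m=2$. Then $c_v=P(v0z1)$. As $c_v$ depends only on $\overline v$, we may assume that $1$ does not
occur in $v$. If $v=0^jzv'$, then $c_v=\pm P(z(0^j\sh v'0z1))$. Every word here begins with some
$z^i0$, so $c_v=0$ by \eqref{eq:step1}. Otherwise $v=0^{n-3}$, and
$c_v=\pm P(z(0^{n-2}\sh1))=0$ by (b).
\end{proof}

\subsection{End of the proof}
We prove the inclusions $\cJ\subset\ICF$, $\cJ_0\subset\cJ$ and $\ICF\subset\cJ_0$ in turn.

All maximal vertices of $X_S(\bk,\bl)$ are labeled $0$, so $\lambda$ sends $W(X_S(\bk,\bl))$ to
$\mu(\bk,\bl)$. With Proposition \ref{prop:zigzag}, this gives
\begin{equation}\label{eq:rhocf}
\rho_S(\bk,\bl)=\cf\bigl(W(X_S(\bk,\bl))\bigr).
\end{equation}
Hence $\cJ\subset\ICF$.

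Let $\bk=(k_1,\ldots,k_r)$ be non-empty and admissible, and let $C$ be the chain with labels
$z0^{k_1-1}\cdots z0^{k_r-1}$. Both $\lambda$ and $\psi$ send $W(C)$ to $\bk$. In the disjoint union of
$C$ and $X_S((1),\bl)$, apply \eqref{eq:split} to the top of $C$ and the first vertex of
$X_S((1),\bl)$. Taking $\cf$, we obtain
\begin{align*}
\bk\sh\rho_S\bigl((1),\bl\bigr)
&=\rho_S\bigl((k_1,\ldots,k_r,1),\bl\bigr)\\
&\quad+\rho_{S\cup\{s\}}\bigl((k_1,\ldots,k_{r-1},k_r-1),(l_1,\ldots,l_{s-1},l_s+1,1)\bigr).
\end{align*}
Hence $\cJ_0\subset\cJ$.

Finally, we show that $\cf(\frA_n)\subset\cJ_0$ by induction on $n$. For $n\le2$ this is
Lemma \ref{lem:omit}. For $n\ge3$, let $P\colon\frA_n\to\frH^0/\cJ_0$ be induced by $\cf$. By
Proposition \ref{prop:H} and Lemma \ref{lem:omit}, $P$ is primitive and satisfies conditions (a) and (c)
of Lemma \ref{lem:vanish}. It remains to verify (b).

A word $w$ beginning with $z0$ is the sequence of labels of some $X=X_S((1),\bl)$. Reversing the
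descending edges of $X$ turns it into the chain of $w$. So $P(w)=\pm P(W(X))=0$ by \eqref{eq:rhocf}.

For the last word in (b), let $Y_{p,q}$ be the zigzag with labels $z0^{p-1}10^{q-1}$, where $(p,q)$ is
$(1,n-1)$ or $(n-1,1)$. By \eqref{eq:split},
\[W(Y_{p,q})=(e_ze_0^{p-1})\sh e_q-e_ze_0^{p-1}e_q.\]
Since $\lambda$ kills $e_z$ and $e_1$, we get $\lambda(W(Y_{p,q}))=-\reg(e_pe_q)$. The integral attached
to $Y_{p,q}$ is $\sum_{i\ge j>0}z^ii^{-p}j^{-q}$, so $\sigma(W(Y_{p,q}))=e_qe_p+e_n$ by
Proposition \ref{prop:zigzag}. Therefore
\[\cf\bigl(W(Y_{p,q})\bigr)=-\reg(e_pe_q+e_qe_p+e_n),\]
which is symmetric in $p$ and $q$. It follows that $P(z10^{n-2})=\pm P(z0^{n-2}1)=0$.

Lemma \ref{lem:vanish} now gives $P=0$. This completes the induction, and the proof of
Theorem \ref{thm:span}.\qed

\section{Relationship with other families of relations}\label{sec:other}
In \cite{KY}, the regularization theorem is deduced from \eqref{eq:KY} with the help of a product formula,
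and Kawashima's relation with the help of the duality as well. Whether the extended double shuffle
relations imply the duality is an old question, discussed recently in \cite{KM}. For the marked identity
the situation is simpler. We say that a linear map $Z$ on $\frH^0$ \emph{satisfies the marked
integral-series identity} if it kills every $\rho_S(\bk,\bl)$.

\begin{cor}
Let $Z$ be a linear map from $\frH^0$ to a $\Q$-vector space which satisfies the marked integral-series
identity. Then $Z$ satisfies every motivic linear relation. In particular it satisfies the duality relation
and the extended double shuffle relations
\[Z\bigl(\reg(u\sh v-u*v)\bigr)=0\qquad(u\in\frH^1,\ v\in\frH^0),\]
where $*$ is the harmonic product.
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{thm:complete}. The two families named lie in $\ICF\otimes\Q$ by
\cite{HS}, so Theorem \ref{thm:span} applies.
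\end{proof}

When the shuffle product formula is given, only Yamamoto's integrals for multiple zeta-star values are needed.

\begin{cor}
Let $A$ be a commutative ring and $Z\colon\frH^0\to A$ a shuffle homomorphism. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $Z$ kills $\rho_S((1),\bl)$ for all $\bl$ and $S$;
\item[\rm(ii)] $Z$ satisfies the marked integral-series identity;
\item[\rm(iii)] $Z$ satisfies the confluence relations.
\end{enumerate}
If $A=\R$, these conditions imply the harmonic product formula, the regularization theorems of \cite{KY} for
zeta and zeta-star values, and Kawashima's relation.
\end{cor}
\begin{proof}
The kernel of $Z$ is an ideal, and the three conditions say that it contains $\cJ_0$, $\cJ$ and $\ICF$
respectively. If $A=\R$, the previous corollary supplies the double shuffle relation and the duality, and
$S=\varnothing$ supplies \eqref{eq:KY}. These are the hypotheses under which the regularization theorems and
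Kawashima's relation are proved in \cite[\S\S4--6]{KY}.
\end{proof}

Over a field of characteristic zero, Furusho \cite{F} proved that (iii) is equivalent to Drinfeld's pentagon
equation for the generating series of $Z$. The pentagon equation is therefore equivalent to (i), that is, to
the agreement of the series expansions of each convergent integral for a multiple zeta-star value.

\end{document}
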